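\documentclass[twoside,12pt,leqno]{article}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{assu}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\cH{{\mathcal H}}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\fu{{\mathfrak u}}
\newcommand\tN{\tilde N}
\newcommand\cadlag{c\`{a}dl\`{a}g}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\title{{\bf Nonexplosion for stochastic beam equations with jumps:
a proof without the It\^o formula}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
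\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Brze\'zniak and Zhu
that the extensible beam equation driven by a compensated Poisson random
measure has a unique global mild solution. The mean energy of the mild solution
is computed directly, with no It\^o formula and no approximation by strong
solutions. The same computation gives exponential stability of the damped beam.
\end{abstract}

\section{Introduction and Motivation}

A beam whose ends are held a fixed distance apart must stretch when it bends.
To account for the resulting tension, Woinowsky-Krieger \cite{WK} added a
nonlocal term to the Euler--Bernoulli model and obtained an equation of the form
\[
 \frac{\partial^2u}{\partial t^2}+\gamma\frac{\partial^4u}{\partial x^4}
 =\Big(a+b\int_0^l\Big(\frac{\partial u}{\partial x}\Big)^2dx\Big)
 \frac{\partial^2u}{\partial x^2}.
\]
Its initial-boundary value problems were treated by Ball \cite{Ball}, and Chow
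and Menaldi \cite{CM} studied a version with white noise. Brze\'zniak,
Maslowski and Seidler \cite{BMS} used Lyapunov functions to obtain global
existence and stability for the abstract equation
\[
 u_{tt}+A^2u+f(u,u_t)+m(|B^{1/2}u|^2)Bu=\sigma(u,u_t)\dot W .
\]
Brze\'zniak and Zhu \cite{BZ} then considered jump noise,
\begin{equation}\label{beam}
 u_{tt}+A^2u+f(t,u,u_t)+m(|B^{1/2}u|^2)Bu=\int_Zg(t,u,u_t,z)\,\tN(t,dz).
\end{equation}
Their main theorem states that the maximal local mild solution of \eqref{beam}
does not explode, however fast the nonnegative $C^1$ function $m$ grows.

The problem is to estimate the energy
\[
 V=|Au|^2+|u_t|^2+M(|B^{1/2}u|^2),\qquad M(y)=\int_0^ym(r)\,dr,
\]
along a mild solution, which need not be a semimartingale. The proof in
\cite{BZ} sets up an auxiliary linear equation, smooths its data by resolvents,
and shows that the smoothed equations have strong solutions. It then applies
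the It\^o formula with jumps to $V$ and passes to the limit in each term. It
also needs a maximal inequality and a stopping lemma for stochastic
convolutions. The later paper \cite{ZB} treats a wider class of hyperbolic
equations by first deriving an It\^o formula for local mild solutions.

In this paper we dispense with all of these steps by treating the two parts of
$V$ separately. The nonlinear part depends on the displacement only, and the
noise acts on the velocity only. So this part is locally Lipschitz in time, and
the ordinary chain rule applies to it on every path. The quadratic part is
invariant under the linear group, and only its expectation is needed. Once the
group is factored out, the expectation is found by expanding a square and using
the It\^o isometry. When the two results are added the terms containing $m$
cancel, and Gronwall's lemma finishes the proof. We construct the solution as
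well, so no existence theorem is quoted.

Several ingredients are borrowed. Both Lyapunov functions come from
\cite{BMS,BZ}, and the passage from an energy bound to nonexplosion is
Khasminskii's argument \cite{Kh}. Factoring out a group is the method of the
moving frame, see Hausenblas and Seidler \cite{HS} and Filipovi\'c, Tappe and
Teichmann \cite{FTT}. Tappe \cite{Ta} used it for locally Lipschitz
coefficients; his global theorem assumes linear growth and so does not cover
\eqref{beam}. The substitution $u_t+\varepsilon u$ in the stability proof is
classical, see Temam \cite{Te} and, for stochastic equations, Chow \cite{Ch}.

The quadratic part could also be handled by the It\^o type inequality of
Zangeneh \cite{Za,SZ}, or by the It\^o formulae for mild solutions in
\cite{DJR,AGMRS}. Gnann, Westdorp and van Winden \cite{GWW} combine such a
formula with unitarity for a Schr\"odinger equation, and Chow \cite{Ch} obtains
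an energy equation for waves from finite-dimensional projections and the It\^o
formula. These pathwise results contain more than is needed here, and the
elementary Lemma \ref{square} takes their place. Our contribution is the
observation that this lemma and the ordinary chain rule suffice.

\section{Main results}

Let $H$ be a real separable Hilbert space with inner product
$\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Let $A\ge\mu I$, $\mu>0$, and
$B\ge0$ be self-adjoint operators in $H$. We give $\cD(A)$ the norm $|A\cdot|$
and assume that $\cD(A)\subset\cD(B)$ and $B\in\mathcal L(\cD(A),H)$. Let
$m\in C^1([0,\infty))$ be nonnegative and let $M$ be as above. For
$x=(x_1,x_2)$ in the Hilbert space $\cH=\cD(A)\times H$ we write
$\pi_ix=x_i$ and
\[
 \|x\|^2=|Ax_1|^2+|x_2|^2,\qquad q(x_1)=|B^{1/2}x_1|^2,\qquad
 V(x)=\|x\|^2+M(q(x_1)).
\]
Since $B$ is symmetric,
\begin{equation}\label{q}
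 q(a)-q(b)=\langle B(a+b),a-b\rangle,\qquad a,b\in\cD(A).
\end{equation}
The operator $\cA x=(x_2,-A^2x_1)$ with domain $\cD(A^2)\times\cD(A)$ generates
on $\cH$ the unitary group
\[
 U(t)x=\big(\cos(tA)x_1+A^{-1}\sin(tA)x_2,\ -A\sin(tA)x_1+\cos(tA)x_2\big).
\]
For $x\in\cD(\cA)$, and by density for every $x\in\cH$, we have in $H$
\begin{equation}\label{free}
 \pi_1U(t)x=x_1+\int_0^t\pi_2U(r)x\,dr .
\end{equation}

Let $(\Omega,\cF,(\cF_t),\PP)$ satisfy the usual conditions. Let $\tN$ be a
compensated $(\cF_t)$-Poisson random measure with intensity $dt\,\nu(dz)$,
where $(Z,\mathcal Z,\nu)$ is a $\sigma$-finite measure space. We use only the
basic properties of the stochastic integral, see \cite{PZ}. If $\psi$ is
predictable with values in a separable Hilbert space and the right-hand side of
\eqref{iso} is finite for all $t$, then $J(t)=\int_0^t\int_Z\psi\,\tN(ds,dz)$
is a \cadlag{} martingale with
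\begin{equation}\label{iso}
 \E\|J(t)\|^2=\E\int_0^t\!\int_Z\|\psi(s,z)\|^2\,\nu(dz)\,ds ,
\end{equation}
and Doob's inequality gives $\E\sup_{r\le t}\|J(r)\|^2\le4\E\|J(t)\|^2$. The
integral commutes with bounded operators and with multiplication by $1_\Gamma$,
$\Gamma\in\cF_0$. Stopping $J$ at a stopping time $\sigma$ amounts to
multiplying $\psi$ by $1_{(0,\sigma]}$, and this extends the integral to
locally square integrable $\psi$.

The coefficients $f:\R_+\times\cH\to H$ and $g:\R_+\times\cH\times Z\to H$ are
measurable maps.

\begin{assu}\label{lip}
For every $n$ there is $L_n$ such that, for $t\ge0$ and $\|x\|,\|y\|\le n$,
\begin{gather*}
 |f(t,x)|^2+\int_Z|g(t,x,z)|^2\nu(dz)\le L_n,\\
 |f(t,x)-f(t,y)|^2+\int_Z|g(t,x,z)-g(t,y,z)|^2\nu(dz)\le L_n\|x-y\|^2 .
\end{gather*}
\end{assu}

\begin{assu}\label{growth}
There is $C\ge0$ such that, for $t\ge0$ and $x\in\cH$,
\[
 h(t,x):=-2\langle x_2,f(t,x)\rangle+\int_Z|g(t,x,z)|^2\nu(dz)\le C(1+V(x)).
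\]
\end{assu}

Put $F(t,x)=\big(0,-f(t,x)-m(q(x_1))Bx_1\big)$ and
$G(t,x,z)=\big(0,g(t,x,z)\big)$. By \eqref{q} and because $m\in C^1$, the map
$x\mapsto m(q(x_1))Bx_1$ is bounded and Lipschitz on balls. Hence $F$ and $G$
satisfy the bounds of Assumption \ref{lip} with other constants $\ell_n$.
Equation \eqref{beam} is understood as the system
\begin{equation}\label{sde}
 d\fu=\big(\cA\fu+F(t,\fu)\big)dt+\int_ZG(t,\fu(t-),z)\,\tN(dt,dz),\qquad
 \fu(0)=\fu_0=(u_0,u_1).
\end{equation}

\begin{defi}
Let $\sigma$ be a stopping time. An adapted \cadlag{} $\cH$-valued process $X$
is a \textbf{mild solution on $[0,\sigma]$} if almost surely, for all finite
$t\le\sigma$,
\begin{align*}
 X(t)=U(t)\fu_0&+\int_0^tU(t-s)F(s,X(s))\,ds\\
 &+\int_0^t\!\int_Z1_{(0,\sigma]}(s)U(t-s)G(s,X(s-),z)\,\tN(ds,dz),
\end{align*}
where the last term is taken in its \cadlag{} version. A process
$(X(t))_{t<\tau}$ is a \textbf{local mild solution} with life span $\tau$ if
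there are stopping times $\sigma_j<\tau$, $\sigma_j\uparrow\tau$, such that
each $X(\cdot\wedge\sigma_j)$ is a mild solution on $[0,\sigma_j]$. It is
\textbf{maximal} if no local mild solution properly extends it, and
\textbf{global} if $\tau=\infty$ a.s.
\end{defi}

For an adapted \cadlag{} process $X$ let
\[
 \Lambda X(t)=\int_0^tU(-s)F(s,X(s))\,ds
 +\int_0^t\!\int_ZU(-s)G(s,X(s-),z)\,\tN(ds,dz).
\]
This is well defined because $X(s-)$ is locally bounded. On $[0,\sigma]$ it
depends only on the values of $X$ on $[0,\sigma)$. Writing $U(t-s)=U(t)U(-s)$
and taking $U(t)$ out of the integrals produces the \cadlag{} version required
in the definition. Thus $X$ is a mild solution on $[0,\sigma]$ exactly when
\begin{equation}\label{frame}
 X(t)=U(t)\big(\fu_0+\Lambda X(t)\big)\quad\text{on }[0,\sigma].
\end{equation}

\begin{theorem}\label{main}
Let Assumptions \ref{lip} and \ref{growth} hold, and let $\fu_0$ be any
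$\cF_0$-measurable $\cH$-valued random variable. Then \eqref{sde} has a global
mild solution $\fu$, and every local mild solution is a restriction of $\fu$.
In particular, the maximal local mild solution exists, is unique, and has life
span $\tau_\infty=\infty$ a.s. Moreover,
\begin{equation}\label{moment}
 1+\E V(\fu(t))\le e^{Ct}\big(1+\E V(\fu_0)\big),\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains Theorems 2.7 and 2.8 of \cite{BZ}. There $f$ is
Lipschitz on balls, $g$ is globally Lipschitz into $L^2(\nu;H)$, and
\[
 |f(t,x)|^2\le K_f(1+\|x\|^2),\qquad
 \int_Z|g(t,x,z)|^2\nu(dz)\le K_g(1+\|x\|^2).
\]
These conditions imply ours with $C=1+K_f+K_g$. A one-sided growth condition
was already used in \cite{BMS}. No integrability of $\fu_0$ is assumed, so the
right-hand side of \eqref{moment} may be infinite. The proof is unchanged for
random coefficients, with $f$ progressively measurable, $g$ predictable and
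$L_n$, $C$ deterministic.
\end{remark}

We turn to the linearly damped equation.

\begin{assu}\label{damp}
There are $\alpha,\beta>0$ and $R_g,K\ge0$ with $R_g^2<\beta$ such that, for
$t,y\ge0$ and $x\in\cH$,
\[
 f(t,x)=\beta x_2,\qquad \int_Z|g(t,x,z)|^2\nu(dz)\le R_g^2\|x\|^2+K,\qquad
 y\,m(y)\ge\alpha M(y).
\]
\end{assu}

This implies Assumption \ref{growth}.

\begin{theorem}\label{stab}
Let Assumptions \ref{lip} and \ref{damp} hold and let $\E V(\fu_0)<\infty$. Put
$\kappa=2+\beta^2/\mu^2$ and
$\lambda=\min\{(\beta-R_g^2)/\kappa,\ \alpha\beta\}$. Then
\[
 \E\|\fu(t)\|^2\le\E V(\fu(t))\le2\kappa e^{-\lambda t}\,\E V(\fu_0)
 +\frac{2K}{\lambda},\qquad t\ge0 .
\]
So $\fu$ is bounded in mean square, and exponentially mean-square stable if
$K=0$.
\end{theorem}

\begin{remark}\label{misprint}
This is Theorem 2.10 of \cite{BZ} with two corrections. The statement printed
there has $f=\beta x_1$ and does not relate $R_g$ to $\beta$. Its proof,
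however, uses the damping $\beta u_t$ and needs
$R_g^2<\beta-\beta^2\max\{1,\mu^{-2}\}$, a case covered by Theorem \ref{stab}.
The Appendix shows that neither correction can be omitted.
\end{remark}

\section{Stochastic nonlinear beam equations}

Let $D\subset\R^d$ be a bounded smooth domain and let $\gamma>0$. Consider
\begin{align*}
 u_{tt}+\gamma\Delta^2u-m\Big(\int_D|\nabla u|^2\Big)\Delta u
 &+\Upsilon(t,\cdot,u,\nabla u,u_t)\\
 &=\int_Z\Pi(t,\cdot,u,\nabla u,u_t,z)\,\tN(t,dz)
\end{align*}
with measurable $\Upsilon$ and $\Pi$. Take $H=L^2(D)$ and $B=-\Delta$ on
$H^2(D)\cap H_0^1(D)$. For the hinged conditions $u=\Delta u=0$ on $\partial D$
take $A=\gamma^{1/2}B$. For the clamped conditions $u=\partial u/\partial n=0$
let $A$ be the square root of the operator associated with the form
$\gamma\int_D\Delta\varphi\,\Delta\psi$ on $H_0^2(D)$, so that
$\cD(A)=H_0^2(D)$. In both cases $|A\varphi|=\gamma^{1/2}|B\varphi|$ on
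$\cD(A)$, and this norm is equivalent to the $H^2$ norm.

Write $(a,b,c)$ for the values of $(u,\nabla u,u_t)$. Suppose that, uniformly
in time and space,
\[
 |\Upsilon|^2+\int_Z|\Pi|^2\,d\nu\le L(1+|a|^2+|b|^2+|c|^2),
\]
that $\Pi$ is Lipschitz in $(a,b,c)$ as a map into $L^2(\nu)$, and that
$\Upsilon$ is Lipschitz in $(a,b,c)$. Integration over $D$ shows that the
associated superposition operators $f$ and $g$ satisfy Assumptions \ref{lip}
and \ref{growth}, so Theorem \ref{main} applies. For $d\le3$ it suffices that
$\Upsilon$ be Lipschitz on each set $\{|a|\le n\}$, because
$H^2(D)\hookrightarrow C(\overline D)$. For $d=1$ the sets $\{|a|+|b|\le n\}$
suffice, because $H^2(D)\hookrightarrow C^1(\overline D)$.

\section{Proofs}

The proof of Theorem \ref{main} rests on two lemmas. The first is the mean
value of the usual formula for the square of a norm, and it can be checked by
hand.

\begin{lem}\label{square}
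Let $Y(t)=\eta+\int_0^tb(s)\,ds+J(t)$ in $\cH$. Assume that $\eta$ is
$\cF_0$-measurable and square integrable, $b$ is bounded and progressively
measurable, and $J$ is a square integrable \cadlag{} martingale with $J(0)=0$.
Then
\[
 \E\|Y(t)\|^2=\E\|\eta\|^2+2\,\E\int_0^t\langle Y(s),b(s)\rangle_\cH\,ds
 +\E\|J(t)\|^2 .
\]
\end{lem}

\begin{proof}
The process $S=Y-J$ is absolutely continuous, so
$\|S(t)\|^2=\|\eta\|^2+2\int_0^t\langle S,b\rangle_\cH\,ds$. By the martingale
property,
\[
 \E\langle J(t),S(t)\rangle_\cH=\int_0^t\E\langle J(t),b(s)\rangle_\cH\,ds
 =\int_0^t\E\langle J(s),b(s)\rangle_\cH\,ds .
\]
Insert both identities into the expansion of $\E\|S(t)+J(t)\|^2$.
\end{proof}

\begin{lem}\label{energy}
Let Assumption \ref{lip} hold. Let $X=(u,v)$ be a mild solution on $[0,\sigma]$
with $\|X\|\le n$ on $[0,\sigma)$. Then almost surely, for $t\le\sigma$,
\begin{align}
 u(t)&=u_0+\int_0^tv(s)\,ds\quad\text{in }H,\label{vel}\\
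 M(q(u(t)))&=M(q(u_0))+2\int_0^tm(q(u))\langle Bu,v\rangle\,ds .\label{pot}
\end{align}
If $\Gamma\in\cF_0$ and $\fu_0$ is bounded on $\Gamma$, then for $t\ge0$
\begin{equation}\label{en}
 \E\,1_\Gamma V(X(t\wedge\sigma))=\E\,1_\Gamma V(\fu_0)
 +\E\,1_\Gamma\int_0^{t\wedge\sigma}h(s,X(s))\,ds .
\end{equation}
\end{lem}

\begin{proof}
Put $\phi(s)=1_{(0,\sigma]}(s)F(s,X(s-))$ and
$\psi(s,z)=1_{(0,\sigma]}(s)G(s,X(s-),z)$. Both $\|\phi\|^2$ and
$\int_Z\|\psi\|^2d\nu$ are at most $\ell_n$. Let
\begin{equation}\label{Y}
 Y(t)=\fu_0+\int_0^tU(-s)\phi(s)\,ds
 +\int_0^t\!\int_ZU(-s)\psi(s,z)\,\tN(ds,dz).
\end{equation}
By \eqref{frame}, $X(t)=U(t)Y(t)$ on $[0,\sigma]$. The values of $X$ after
$\sigma$ play no role, so we may assume that this holds for all $t$.

Since $\pi_1\psi=0$, formula \eqref{free} gives
$\pi_1U(t-s)\psi(s,z)=\int_s^t\pi_2U(r-s)\psi(s,z)\,dr$, and likewise for
$\phi$. Exchanging the order of integration, we get
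\[
 u(t)=\pi_1U(t)Y(t)=u_0+\int_0^t\pi_2U(r)Y(r)\,dr=u_0+\int_0^tv(r)\,dr .
\]
To justify the exchange in the stochastic term, note that
$r\mapsto1_{\{s\le r\}}\pi_2U(r-s)\psi(s,z)$ is continuous into the $L^2$ space
of predictable integrands. By \eqref{iso} the stochastic integral is a bounded
linear map on that space, so it commutes with the integral in $r$. Thus
\eqref{vel} holds a.s.\ for each $t$, and by right continuity a.s.\ for all $t$.

Now fix a path. By \eqref{q} and \eqref{vel},
\[
 q(u(t))-q(u(s))=\Big\langle Bu(t)+Bu(s),\int_s^tv(r)\,dr\Big\rangle .
\]
The functions $Bu$ and $v$ are \cadlag{} in $H$. Hence $q(u)$ is locally
Lipschitz with right derivative $2\langle Bu,v\rangle$, and the chain rule
gives \eqref{pot}.

Finally, unitarity gives $\|Y(t)\|=\|X(t\wedge\sigma)\|$ and, for almost every
$s<\sigma$,
\[
 \langle Y(s),U(-s)\phi(s)\rangle_\cH=\langle X(s),\phi(s)\rangle_\cH
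 =-\langle v,f(s,X)\rangle-m(q(u))\langle Bu,v\rangle .
\]
So Lemma \ref{square}, applied to $1_\Gamma Y$, and \eqref{iso} yield
\[
 \E\,1_\Gamma\|X(t\wedge\sigma)\|^2=\E\,1_\Gamma\|\fu_0\|^2
 +\E\,1_\Gamma\int_0^{t\wedge\sigma}
 \big[h(s,X)-2m(q(u))\langle Bu,v\rangle\big]ds .
\]
Multiply \eqref{pot} at time $t\wedge\sigma$ by $1_\Gamma$, take expectations
and add. The result is \eqref{en}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho_n$ be the nearest-point projection of $\cH$ onto the ball
$\{\|x\|\le n\}$. It is $1$-Lipschitz. Let $X,X'$ be adapted and \cadlag, let
$\sigma$ be a stopping time and let $t\le T$. The Cauchy--Schwarz and Doob
inequalities give, with $c=(2T+8)\ell_n$,
\begin{equation}\label{contr}
 \E\sup_{r\le t\wedge\sigma}\|\Lambda\rho_nX(r)-\Lambda\rho_nX'(r)\|^2
 \le c\,\E\int_0^{t\wedge\sigma}\min\{\|X-X'\|^2,4n^2\}\,ds .
\end{equation}

\textbf{\textit{Step 1: Uniqueness.}} Let $X$ and $X'$ be mild solutions on
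$[0,\sigma]$, and put
\[
 \theta_n=\sigma\wedge\inf\{t:\|X(t)\|\vee\|X'(t)\|>n\}.
\]
On $[0,\theta_n]$ we have $X-X'=U(\cdot)(\Lambda\rho_nX-\Lambda\rho_nX')$. By
\eqref{contr}, the function $d(t)=\E\sup_{r\le t\wedge\theta_n}\|X(r)-X'(r)\|^2$
is bounded on $[0,T]$ and satisfies $d(t)\le c\int_0^td(s)\,ds$. Hence $d=0$.
Letting $n,T\to\infty$, we get $X=X'$ on $[0,\sigma]$, because \cadlag{} paths
are locally bounded.

\textbf{\textit{Step 2: A solution up to the exit from a ball.}} Fix $n$. Put
$X^0=U(\cdot)\fu_0$ and $X^{k+1}=U(\cdot)(\fu_0+\Lambda\rho_nX^k)$. By
\eqref{contr} and induction,
\[
 \E\sup_{r\le t}\|X^{k+1}(r)-X^k(r)\|^2\le4n^2\frac{(ct)^k}{k!},
 \qquad k\ge1,\ t\le T .
\]
The square roots of these bounds are summable. So $X^k$ converges a.s., locally
uniformly, to an adapted \cadlag{} process $X_n$, and \eqref{contr} shows that
$X_n=U(\cdot)(\fu_0+\Lambda\rho_nX_n)$. Put
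\[
 \tau_n=\inf\{t\ge0:\|X_n(t)\|>n\}.
\]
Since $\rho_nX_n=X_n$ on $[0,\tau_n)$, the process $X_n$ is a mild solution on
$[0,\tau_n]$. Right continuity gives $\|X_n(\tau_n)\|\ge n$ when
$\tau_n<\infty$. By Step 1, $X_n=X_{n+1}$ on $[0,\tau_n\wedge\tau_{n+1}]$. It
follows that $\tau_n\le\tau_{n+1}$ a.s., since otherwise
$n+1\le\|X_{n+1}(\tau_{n+1})\|=\|X_n(\tau_{n+1})\|\le n$.

\textbf{\textit{Step 3: Nonexplosion.}} Let $\Gamma=\{\|\fu_0\|\le k\}$ and
$y(t)=\E\,1_\Gamma\big(1+V(X_n(t\wedge\tau_n))\big)$. By \eqref{en}, $y$ is
finite and continuous, and Assumption \ref{growth} gives
$y(t)\le y(0)+C\int_0^ty(s)\,ds$. Since $V(x)\ge\|x\|^2$, Gronwall's lemma
yields
\begin{equation}\label{cheb}
 n^2\,\PP(\Gamma\cap\{\tau_n\le t\})\le y(t)
 \le e^{Ct}\,\E\,1_\Gamma\big(1+V(\fu_0)\big)<\infty .
\end{equation}
The bound does not depend on $n$, so $\PP(\Gamma\cap\{\sup_n\tau_n\le t\})=0$.
As $k$ and $t$ are arbitrary, $\tau_n\uparrow\infty$ a.s.

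Setting $\fu=X_n$ on $[0,\tau_n]$ now defines a global mild solution, with the
stopping times $\tau_n\wedge n$. Any local mild solution agrees with $\fu$ on
each $[0,\sigma_j\wedge\tau_n]$ by Step 1, hence throughout its life span.
Finally, \eqref{moment} follows from \eqref{cheb} and Fatou's lemma on letting
$n\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Put $\varepsilon=\beta/2$. The second Lyapunov function of \cite{BMS,BZ} can be
written as
\[
 \Phi(x)=\|(x_1,x_2+\varepsilon x_1)\|^2+\varepsilon^2|x_1|^2+M(q(x_1)).
\]
The inequalities $|a+b|^2\le2|a|^2+2|b|^2$ and $\mu|x_1|\le|Ax_1|$ give
\begin{equation}\label{equiv}
 \tfrac12V(x)\le\Phi(x)\le\kappa\|x\|^2+M(q(x_1))\le\kappa V(x).
\end{equation}

Write $\fu=(u,v)$ and $w=(0,u)$. By \eqref{vel}, $w$ is locally Lipschitz in
$\cH$ with right derivative $(0,v)$. Also $w(t)\in\cD(\cA)$, and
$\cA w=(u,0)$ is locally bounded in $\cH$. The decomposition
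\[
 U(-t)w(t)-U(-s)w(s)=U(-t)\big(w(t)-w(s)\big)+\big(U(-t)-U(-s)\big)w(s)
\]
shows that $U(-t)w(t)$ is locally Lipschitz with right derivative
$U(-t)(-u(t),v(t))$. It is therefore the integral of this derivative, up to its
initial value. So the process $U(-t)(\fu(t)+\varepsilon w(t))$, stopped at
$\tau_n$, has the form \eqref{Y}. Its initial value is
$\fu_0+\varepsilon w(0)$, its martingale part is unchanged, and $F$ is replaced
by
\[
 F_\varepsilon=F+\varepsilon(-u,v)
 =\big(-\varepsilon u,\ -\varepsilon v-m(q(u))Bu\big).
\]
Expanding the inner product, we find
\[
 2\langle\fu+\varepsilon w,F_\varepsilon\rangle_\cH
 =-\beta\|\fu\|^2-\beta q(u)m(q(u))
 -\big[2\varepsilon^2\langle u,v\rangle+2m(q(u))\langle Bu,v\rangle\big].
\]
By \eqref{vel} and \eqref{pot}, the bracket is the derivative of
$\varepsilon^2|u|^2+M(q(u))$. Let $\Gamma=\{\|\fu_0\|\le n\}$ and
$y(t)=\E\,1_\Gamma\Phi(\fu(t\wedge\tau_n))$. Lemma \ref{square} and
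\eqref{iso} now give
\begin{equation}\label{Phi}
 y(t)=y(0)+\E\int_0^{t\wedge\tau_n}
 \Big[\int_Z|g(s,\fu,z)|^2\nu(dz)-\beta\|\fu\|^2-\beta q(u)m(q(u))\Big]ds ,
\end{equation}
where $1_\Gamma$ is omitted because $\tau_n=0$ off $\Gamma$. By Assumption
\ref{damp} and \eqref{equiv}, the integrand is at most $K-\lambda\Phi(\fu)$.

Let $p(t)=\E\,1_{\{t<\tau_n\}}\Phi(\fu(t))$. The difference
$y(t)-p(t)=\E\,1_{\Gamma\cap\{\tau_n\le t\}}\Phi(\fu(\tau_n))$ is finite,
nondecreasing and right continuous. Hence $dp\le dy\le(K-\lambda p)\,dt$ as
Stieltjes measures, so $d(e^{\lambda t}p)\le Ke^{\lambda t}dt$. Therefore
\[
 \E\,1_{\{t<\tau_n\}}\Phi(\fu(t))\le e^{-\lambda t}\,\E\Phi(\fu_0)+K/\lambda .
\]
Let $n\to\infty$ and use \eqref{equiv}.
\end{proof}

\section{Appendix}

We give the two examples announced in Remark \ref{misprint}. Let $m=0$, let $Z$
be a single point of mass one, and let $e\in H$ be a unit vector. Take any
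$\beta,K\ge0$ and a deterministic $\fu_0\ne0$. In both examples $F$ and $G$ are
Lipschitz and of linear growth. So \eqref{frame}, \eqref{moment} and Doob's
inequality give $\E\sup_{t\le T}\|\fu(t)\|^2<\infty$, and dominated convergence
removes the stopping times from \eqref{en} and \eqref{Phi}.

(1) Let $f=\beta x_1$ and $g=K^{1/2}e$, so that one may take $R_g=0$. By
\eqref{vel} and \eqref{en},
\[
 \E\big(\|\fu(t)\|^2+\beta|u(t)|^2\big)=\|\fu_0\|^2+\beta|u_0|^2+Kt .
\]

(2) Let $f=\beta x_2$ and $g=(\beta\|x\|^2+K)^{1/2}e$. The bound on $g$ in
Assumption \ref{damp} holds whenever $R_g^2\ge\beta$. The derivation of
\eqref{Phi} did not use $R_g^2<\beta$, so
\[
 \E\Phi(\fu(t))=\Phi(\fu_0)+Kt .
\]

In each case the left-hand side is at most a constant multiple of
$\E\|\fu(t)\|^2$. So $\E\|\fu(t)\|^2$ does not tend to zero if $K=0$, and it is
unbounded if $K>0$.

\begin{thebibliography}{99}

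\bibitem{AGMRS} S. Albeverio, L. Gawarecki, V. Mandrekar, B. R\"udiger and
B. Sarkar, \emph{It\^o formula for mild solutions of SPDEs with Gaussian and
non-Gaussian noise and applications to stability properties},
arXiv:1612.09440.

\bibitem{Ball} J. M. Ball, \emph{Initial-boundary value problems for an
extensible beam}, J. Math. Anal. Appl. 42 (1973), 61--90.

\bibitem{BMS} Z. Brze\'zniak, B. Maslowski and J. Seidler, \emph{Stochastic
nonlinear beam equations}, Probab. Theory Related Fields 132 (2005), 119--149.

\bibitem{BZ} Z. Brze\'zniak and J. Zhu, \emph{Stochastic nonlinear beam
equations driven by compensated Poisson random measures}, arXiv:1011.5377.

\bibitem{Ch} P.-L. Chow, \emph{Asymptotics of solutions to semilinear
stochastic wave equations}, Ann. Appl. Probab. 16 (2006), 757--789.

\bibitem{CM} P.-L. Chow and J.-L. Menaldi, \emph{Stochastic PDE for nonlinear
vibration of elastic panels}, Differential Integral Equations 12 (1999),
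419--434.

\bibitem{DJR} G. Da Prato, A. Jentzen and M. R\"ockner, \emph{A mild It\^o
formula for SPDEs}, arXiv:1009.3526.

\bibitem{FTT} D. Filipovi\'c, S. Tappe and J. Teichmann, \emph{Jump-diffusions
in Hilbert spaces: existence, stability and numerics}, Stochastics 82 (2010),
475--520.

\bibitem{GWW} M. V. Gnann, R. W. S. Westdorp and J. van Winden, \emph{Solitary
waves in a stochastic parametrically forced nonlinear Schr\"odinger equation},
arXiv:2403.04625.

\bibitem{HS} E. Hausenblas and J. Seidler, \emph{A note on maximal inequality
for stochastic convolutions}, Czechoslovak Math. J. 51 (2001), 785--790.

\bibitem{Kh} R. Khasminskii, \emph{Stochastic Stability of Differential
Equations}, 2nd ed., Springer, 2012.

\bibitem{PZ} S. Peszat and J. Zabczyk, \emph{Stochastic Partial Differential
Equations with L\'evy Noise}, Cambridge University Press, 2007.

\bibitem{SZ} E. Salavati and B. Z. Zangeneh, \emph{Semilinear stochastic
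evolution equations with L\'evy noise and monotone nonlinearity},
arXiv:1304.2122.

\bibitem{Ta} S. Tappe, \emph{Some refinements of existence results for SPDEs
driven by Wiener processes and Poisson random measures}, Int. J. Stoch. Anal.
(2012), Article ID 236327.

\bibitem{Te} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in
Mechanics and Physics}, 2nd ed., Springer, 1997.

\bibitem{WK} S. Woinowsky-Krieger, \emph{The effect of an axial force on the
vibration of hinged bars}, J. Appl. Mech. 17 (1950), 35--36.

\bibitem{Za} B. Z. Zangeneh, \emph{Semilinear stochastic evolution equations
with monotone nonlinearities}, Stochastics Stochastics Rep. 53 (1995),
129--174.

\bibitem{ZB} J. Zhu and Z. Brze\'zniak, \emph{Nonlinear stochastic partial
differential equations of hyperbolic type driven by L\'evy-type noises},
Discrete Contin. Dyn. Syst. Ser. B 21 (2016), 3269--3299.

\end{thebibliography}
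\end{document}
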